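\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\mt}[1]{\mathsf{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}_{24}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{On the characterisation of star twins in cubic to monoclinic transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of Della Porta's characterisation of star twins and half-star twins in cubic to monoclinic martensitic transformations. One vector identity determines the habit plane and both shape strains of a type II twin, and the classification then depends on a single ratio. Type I twins are reduced to type II twins by inverting the transformation matrices. We also show that the original statement for half-star twins fails at exactly one spectrum for each type of twin, and we correct it.
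\end{abstract}

\section{Introduction}

A martensitic twin satisfies the cofactor conditions when its laminates are compatible with austenite at every volume fraction. These conditions go back to \cite{BJ,JZ}, and they guided the discovery of the highly reversible alloy $\mathrm{Zn_{45}Au_{30}Cu_{25}}$ in \cite{Song}. For type I and type II twins, it is proved in \cite{CSDJ} that they remove the transition layer between the laminate and austenite.

In \cite{DP}, Della Porta asked when several such laminates are also compatible with one another. He introduced \emph{star twins}, which give four mutually compatible laminates, and \emph{half-star twins}, which give three. His main result \cite[Thms.~6.1 and 6.2]{DP} characterises them in cubic to monoclinic II transformations by polynomial relations between the eigenvalues of the transformation matrices. Later work has simplified the cofactor conditions themselves \cite{GF}, extended the construction of exact interfaces to compound twins \cite{TD1}, and produced stress-free nuclei \cite{TD2}. We know of no other proof of the characterisation.

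The proof in \cite{DP} first reduces to one pair of variants. This takes a table of the twinning systems, results on symmetry related twins, and two remarks whose computations are omitted. Eigenvectors and habit planes are then computed in three spectral cases, and the rotation axes of the cube are tested one by one in two further tables. The type I case is left to a similar argument.

Our aim is to prove both theorems without this machinery. We use only the one eigenvector that is known in advance, the monoclinic axis. It shows that the average shape strain $(x,y,z)$ of a type II laminate moves along a segment on which $z$ and $x+y$ are constant. Half-star twins arise when the segment meets a $\langle111\rangle$ axis, so that $z/(x+y)=\frac12$. Star twins arise when it meets a $\langle110\rangle$ axis, so that $z/(x+y)=1$. In both cases the only degeneracy is that the transformation may preserve volume.

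This degeneracy requires a correction to \cite{DP}. For star twins it is excluded by the condition $a\ne c$ imposed there, and we recover the statements unchanged. For half-star twins it is not excluded, and the statements in \cite{DP} are false at one spectrum for each type, with eigenvalues $1/\sqrt5,\,1,\,\sqrt5$ (see Remark \ref{rem:example}). We prove them in all other cases. The exceptional strains are far larger than those of the alloy studied in \cite{DP}.

Some ingredients are not new. The comparison of the average shape strain with the axes of the cube comes from \cite{DP}. The formula for the shape strain in Lemma \ref{lem:normal} is a version of \cite[Prop.~4]{BJ}, close to \cite[Lemma 4.2]{DP}, which derives from \cite{DP2}; we prove it directly. The use of inverses reflects the classical reciprocity between type I and type II twins, which is visible in \cite[Prop.~6]{CSDJ}. No result of \cite{DP} is used in the proofs.

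In Section \ref{sec:twins} we recall the facts on twins that underlie the definition of star twins. In Section \ref{sec:mono} we compute the exact interfaces for monoclinic variants. Star twins are defined in Section \ref{sec:def} and characterised in Section \ref{sec:main}.

\section{Twins and exact interfaces with austenite}
\label{sec:twins}

In this section we fix the notation, following \cite{Bh,CSDJ}. Let $\mt U\neq\mt V$ be symmetric positive definite $3\times3$ matrices such that
\begin{equation}\label{eq:P}
\mt V=\mt P\mt U\mt P,\qquad \mt P=2\hat{\vc e}\otimes\hat{\vc e}-\mt 1,\qquad |\hat{\vc e}|=1,
\end{equation}
and let $\lambda_1\le\lambda_2\le\lambda_3$ be their eigenvalues. The twinning equation $\hat{\mt R}\mt V=\mt U+\vc b\otimes\vc m$, with $\hat{\mt R}\in SO(3)$, has the two solutions
\[
\vc b_I=2\Bigl(\frac{\mt U^{-1}\hat{\vc e}}{|\mt U^{-1}\hat{\vc e}|^2}-\mt U\hat{\vc e}\Bigr),\quad \vc m_I=\hat{\vc e};\qquad
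\vc b_{II}=\mt U\hat{\vc e},\quad \vc m_{II}=2\Bigl(\hat{\vc e}-\frac{\mt U^2\hat{\vc e}}{|\mt U\hat{\vc e}|^2}\Bigr).
\]
As in \cite{CSDJ,DP}, the names \emph{type I} and \emph{type II twin} are reserved for the case where \eqref{eq:P} determines $\hat{\vc e}$ up to sign. By \cite[Prop.~1]{CSDJ}, this is the case if and only if
\begin{equation}\label{eq:N}
\hat{\vc e}\text{ is orthogonal to no eigenvector of }\mt U .
\end{equation}
A twin $(\mt U,\vc b,\vc m)$ satisfies the \emph{cofactor conditions} if
\[
\lambda_2=1,\qquad \vc b\cdot\mt U\cof(\mt U^2-\mt 1)\vc m=0,\qquad
\tr\mt U^2-\det\mt U^2-2\ge\tfrac14|\vc b|^2|\vc m|^2 .
\]
The following result supplies the vectors in terms of which star twins are defined.

\begin{theorem}[{\cite[Thms.~7 and 8]{CSDJ}}]\label{thm:CSDJ}
If the type I twin generated by $\mt U,\mt V$ satisfies the cofactor conditions, there are $\mt R_{\mt U},\mt R_{\mt V}\in SO(3)$ and $\vc a,\vc n_{\mt U},\vc n_{\mt V}\in\R^3$ with
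\begin{equation}\label{eq:I}
\mt R_{\mt U}\mt U=\mt 1+\vc a\otimes\vc n_{\mt U},\qquad \mt R_{\mt V}\mt V=\mt 1+\vc a\otimes\vc n_{\mt V}.
\end{equation}
If the type II twin satisfies them, there are $\mt R_{\mt U},\mt R_{\mt V}\in SO(3)$, $\vc a_{\mt U},\vc a_{\mt V}\in\R^3$ and a unit vector $\vc m$, parallel to $\vc m_{II}$, with
\begin{equation}\label{eq:II}
\mt R_{\mt U}\mt U=\mt 1+\vc a_{\mt U}\otimes\vc m,\qquad \mt R_{\mt V}\mt V=\mt 1+\vc a_{\mt V}\otimes\vc m.
\end{equation}
\end{theorem}

Our arguments for type II twins use only the following hypothesis:
\begin{itemize}
\item[(H)] \eqref{eq:P} and \eqref{eq:N} hold, $\lambda_2=1$, and \eqref{eq:II} holds for some unit vector $\vc m$.
\end{itemize}

\begin{lemma}\label{lem:simple}
Assume \eqref{eq:P} and \eqref{eq:N}. Then the eigenvalues of $\mt U$ are simple, and there are no $\vc v\ne\vc 0$ and $\ell\in\R$ with $\mt U\vc v=\mt V\vc v=\ell\vc v$.
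\end{lemma}
\begin{proof}
An eigenspace of dimension at least two would contain a non-zero vector orthogonal to $\hat{\vc e}$. If $\mt U\vc v=\mt V\vc v=\ell\vc v$, then $\mt U\mt P\vc v=\ell\mt P\vc v$, so $\mt P\vc v=\pm\vc v$ by simplicity. Hence either $\vc v\perp\hat{\vc e}$, or $\vc v\parallel\hat{\vc e}$ and the other eigenvectors are orthogonal to $\hat{\vc e}$. Both contradict \eqref{eq:N}.
\end{proof}

\section{Exact interfaces for monoclinic variants}
\label{sec:mono}

Let $\vc e_1,\vc e_2,\vc e_3$ be the cubic basis, and let $\Pc$ be the rotation group of the cube, that is, the signed permutation matrices of determinant one. The variants of a cubic to monoclinic II transformation form the set
\[
\M=\{\mt Q\mt U_1\mt Q^T:\mt Q\in\Pc\},\qquad
\mt U_1=\begin{bmatrix}a&b&0\\ b&c&0\\ 0&0&d\end{bmatrix},
\]
where $\mt U_1$ is positive definite and $b\neq0$. The orthorhombic case $a=c$ is allowed. The set $\M$ does not depend on the sign of $b$, and is unchanged when the coordinate axes are permuted or reversed. Each variant has a coordinate axis as an eigendirection for the eigenvalue $d$; we call it the \emph{monoclinic axis}. We put $D=\det\mt U_1$. When $\lambda_2=1\neq d$, we write $\lambda$ for the third eigenvalue, so that $\{d,\lambda\}=\{\lambda_1,\lambda_3\}$ and $D=d\lambda$.

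\begin{lemma}\label{lem:cubic}
Let $\mt U,\mt V\in\M$ satisfy \eqref{eq:P} and \eqref{eq:N}. Then their monoclinic axes are different, and a rotation $\mt Q$ satisfies $\mt Q\mt U\mt Q^T,\mt Q\mt V\mt Q^T\in\M$ if and only if $\mt Q\in\Pc$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:simple}, the axes are different and $d$ is simple. So if both conjugates lie in $\M$, then $\mt Q$ sends the two monoclinic axes to coordinate axes. It then does the same to the third coordinate axis, and $\mt Q\in\Pc$. The converse is clear.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $\mt U,\mt V\in\M$ satisfy \textup{(H)}. After permuting and reversing the coordinate axes, the following hold.
\begin{itemize}
\item[\textup{(i)}] If $d\ne1$, there are $p>0$ and $t\neq0$, with $t^2=\dfrac{d^2+\lambda^2-2}{1-d^2}$, such that
\begin{gather*}
\vc m=p\,(1,1,t),\\
\vc a_{\mt U}=p(\lambda-d)\,(-\lambda,d,dt),\qquad \vc a_{\mt V}=p(\lambda-d)\,(d,-\lambda,dt).
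\end{gather*}
\item[\textup{(ii)}] If $d=1$, there is $s\ne0$, with $s^2=(1-\lambda_1^2)(\lambda_3^2-1)$, such that
\[
\vc m=(0,0,1),\qquad \vc a_{\mt U}=(0,s,D-1),\qquad \vc a_{\mt V}=(s,0,D-1).
\]
\end{itemize}
The sign of $t$ or $s$ can be prescribed.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cubic} we can take $\vc e_1$ and $\vc e_2$ along the monoclinic axes of $\mt U$ and $\mt V$. Let $(\vc a,\vc k)$ be either $(\vc a_{\mt U},\vc e_1)$ or $(\vc a_{\mt V},\vc e_2)$, and put $\mt F=\mt 1+\vc a\otimes\vc m$. Then $\vc a\ne\vc 0$, as $\mt U,\mt V\neq\mt 1$, and $\det\mt F=D$ gives
\[
\vc a\cdot\vc m=D-1,\qquad \mt F^{-T}=\mt 1-D^{-1}\vc m\otimes\vc a .
\]
We write $\mt F^T\mt F\vc k=d^2\vc k$ as $\mt F\vc k=d^2\mt F^{-T}\vc k$. With $\alpha=\vc a\cdot\vc k$ and $\nu=\vc m\cdot\vc k$, this is
\begin{equation}\label{eq:key}
\nu\,\vc a+\frac{d^2}{D}\,\alpha\,\vc m=(d^2-1)\,\vc k .
\end{equation}
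Scalar multiplication by $\vc k$ and by $\vc m$ yields
\begin{equation}\label{eq:scalar}
\Bigl(1+\frac{d^2}{D}\Bigr)\alpha\nu=d^2-1,\qquad \frac{d^2}{D}\,\alpha=(d^2-D)\,\nu .
\end{equation}

(i) Here $D=d\lambda$, so \eqref{eq:scalar} gives $\alpha=\lambda(d-\lambda)\nu$ and $(d^2-\lambda^2)\nu^2=d^2-1\neq0$. Dividing \eqref{eq:key} by $\nu$, we obtain
\[
\vc a=(\lambda-d)\bigl(d\,\vc m-(d+\lambda)\nu\,\vc k\bigr).
\]
The value of $\nu^2$ is the same for $\mt U$ and $\mt V$. After reversing axes we therefore have $\vc m=p(1,1,t)$ with $p=|\nu|$ and $t^2=p^{-2}-2$, and the stated formulas follow. If $t=0$, then $\vc e_3$ is orthogonal to $\vc m,\vc a_{\mt U},\vc a_{\mt V}$. So it is fixed by $\mt U^2$ and $\mt V^2$, contrary to Lemma \ref{lem:simple}. Reversing $\vc e_3$ changes the sign of $t$.

(ii) Now \eqref{eq:scalar} gives $\alpha\nu=0$, and shows that $\alpha=0$ if $\nu=0$. Thus $\alpha=0$, and then $\nu=0$ by \eqref{eq:key}. As this holds for both choices of $\vc k$, we can take $\vc m=\vc e_3$. The components of $\vc a$ along $\vc k$ and $\vc e_3$ are $0$ and $D-1$. The remaining component $s$ satisfies
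\[
1+\lambda_1^2+\lambda_3^2=\tr\mt F^T\mt F=2+D^2+s^2,\qquad D=\lambda_1\lambda_3 .
\]
Hence $s^2=(1-\lambda_1^2)(\lambda_3^2-1)$, which is non-zero by Lemma \ref{lem:simple}. The signs of $s$ in $\vc a_{\mt U}$ and $\vc a_{\mt V}$ are adjusted by reversing $\vc e_2$ and $\vc e_1$.
\end{proof}

\section{Star twins and half-star twins}
\label{sec:def}

We now recall \cite[Defs.~5.1 and 5.2]{DP}.

\begin{definition}\label{def:star}
Let $\mt U,\mt V\in\M$ generate a type II twin satisfying the cofactor conditions, and put $\vc a_\mu=\mu\vc a_{\mt U}+(1-\mu)\vc a_{\mt V}$. For $N\in\{2,3\}$, rotations $\mt Q_1,\dots,\mt Q_N$ are \emph{admissible} at $\mu\in(0,1)$ if
\begin{itemize}
\item[(T1)] $\mt Q_i\mt U\mt Q_i^T,\ \mt Q_i\mt V\mt Q_i^T\in\M$ for each $i$;
\item[(T2)] $\mt Q_i\vc a_\mu=\pm\vc a_\mu$ for each $i$;
\item[(T3)] any three of $\vc m,\mt Q_1\vc m,\dots,\mt Q_N\vc m$ are linearly independent.
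\end{itemize}
The twin is a \emph{star twin} if three rotations are admissible at some $\mu$. It is a \emph{half-star twin} if two are, but it is not a star twin.

For a type I twin satisfying the cofactor conditions, the definition is the same with $\vc m$ replaced by $\vc a$, and $\vc a_\mu$ by $\mu\vc n_{\mt U}+(1-\mu)\vc n_{\mt V}$.
\end{definition}

By (T3), admissible rotations are distinct and different from $\mt 1$. The type II definition makes sense under (H) alone, and we use it in that generality.

\section{Characterisation of star twins}
\label{sec:main}

We begin with type II twins.

\begin{theorem}\label{thm:II}
Let $\mt U,\mt V\in\M$ generate a type II twin satisfying the cofactor conditions or, more generally, let them satisfy \textup{(H)}. The twin is a half-star twin if and only if either
\begin{equation}\label{eq:halfII}
d\ne1,\qquad 4d^2(d^2+\lambda^2-2)=(d-\lambda)^2(1-d^2),\qquad (d,\lambda)\neq\bigl(\tfrac1{\sqrt5},\sqrt5\bigr),
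\end{equation}
or
\begin{equation}\label{eq:half1}
d=1,\qquad \lambda_1^2(5\lambda_3^2-1)=8\lambda_1\lambda_3-5+\lambda_3^2 .
\end{equation}
It is a star twin if and only if
\begin{equation}\label{eq:starII}
d\neq1,\qquad d^2(d^2+\lambda^2-2)=(d-\lambda)^2(1-d^2),\qquad a\ne c .
\end{equation}
\end{theorem}

\begin{proof}
We use the coordinates of Lemma \ref{lem:normal} and write $\vc a_\mu=(x,y,z)$, so that
\[
(x,y,z)=\begin{cases}
p(\lambda-d)\,\bigl(d-\mu(d+\lambda),\ \mu(d+\lambda)-\lambda,\ dt\bigr),& d\ne1,\\[2pt]
\bigl((1-\mu)s,\ \mu s,\ D-1\bigr),& d=1 .
\end{cases}
\]
Both $z$ and $x+y$ are independent of $\mu$, and $x+y\neq0$. We choose the sign of $t$ or $s$ so that $r:=z/(x+y)\ge0$. Explicitly,
\begin{equation}\label{eq:r}
r=\frac{dt}{d-\lambda}\quad\text{if }d\ne1,\qquad\qquad r=\frac{D-1}{s}\quad\text{if }d=1 .
\end{equation}
Recall that $\vc m\cdot\vc a_\mu=D-1$, and that (T1) means $\mt Q_i\in\Pc$ by Lemma \ref{lem:cubic}. We claim that
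\begin{equation}\label{eq:claim}
\begin{aligned}
\text{half-star twin}&\iff r=\tfrac12\text{ and }D\ne1,\\
\text{star twin}&\iff r=1,\ d\neq1\text{ and }D\ne1 .
\end{aligned}
\end{equation}

\emph{Step 1: necessity.} Let $\mt Q_1,\mt Q_2$ be admissible at $\mu$. If $D=1$, then by (T2) the vectors $\vc m,\mt Q_1\vc m,\mt Q_2\vc m$ are all orthogonal to $\vc a_\mu\ne\vc 0$, contrary to (T3). So $D\neq1$, and $z\ne0$.

By (T2), one of $\mt Q_1$, $\mt Q_2$, $\mt Q_1^{-1}\mt Q_2$ fixes $\vc a_\mu$, and each of them is a non-trivial rotation of the cube. Thus $\vc a_\mu$ lies on a $\langle100\rangle$, $\langle110\rangle$ or $\langle111\rangle$ axis, and its non-zero coordinates have equal modulus. Since $x+y$ and $z$ are non-zero and have the same sign, either
\[
x=y=z\ \text{ and }\ r=\tfrac12,\qquad\text{or}\qquad \{x,y\}=\{0,z\}\ \text{ and }\ r=1 .
\]
The second case requires $d\neq1$, because $xy\neq0$ when $d=1$. In the first case, every element of $\Pc$ satisfying (T2) is a permutation matrix up to sign. As $\vc m$ has two equal coordinates, it has at most three images up to sign. A star twin needs four, so it has $r=1$.

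\emph{Step 2: sufficiency.} Let $D\ne1$ and $r\in\{\frac12,1\}$, and write $\vc m=(m_1,m_1,m_3)$. Then $\vc m\cdot\vc a_\mu\ne0$. Moreover $m_1\neq m_3$: this is clear if $d=1$, and otherwise
\begin{equation}\label{eq:t}
t=r\,(1-\lambda/d)<1 .
\end{equation}

If $r=\frac12$, take $\mu=\frac12$, so that $\vc a_\mu\parallel(1,1,1)$ and hence $2m_1+m_3\neq0$. The two cyclic permutations of the coordinates are admissible, since
\[
|\det(\vc m,\mt Q_1\vc m,\mt Q_2\vc m)|=|2m_1+m_3|\,(m_1-m_3)^2\ne0 .
\]

If $r=1$ and $d\ne1$, take $\mu=d/(d+\lambda)$, so that $\vc a_\mu\parallel(0,1,1)$ and hence $m_1+m_3\ne0$. The half-turns about the orthogonal vectors $(1,0,0)$, $(0,1,1)$, $(0,1,-1)$ satisfy (T1) and (T2). The scalar products of $\vc m$ with these vectors are $m_1=p$, $m_1+m_3$ and $m_1-m_3$, all non-zero. In a basis of suitable multiples of these vectors, $\vc m$ and its images are therefore
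\[
(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1).
\]
Any three of these are linearly independent, which is (T3). Steps 1 and 2 together prove \eqref{eq:claim}.

\emph{Step 3: the eigenvalue relations.} If $d=1$, then by \eqref{eq:r} the condition $r=\frac12$ implies $D\neq1$, and is equivalent to
\begin{equation}\label{eq:sym}
4(\lambda_1\lambda_3-1)^2=(1-\lambda_1^2)(\lambda_3^2-1).
\end{equation}
Expanding gives \eqref{eq:half1}. If $d\neq1$, then
\[
r^2=\frac{d^2(d^2+\lambda^2-2)}{(d-\lambda)^2(1-d^2)},
\]
so $r=\frac12$ and $r=1$ are the equations in \eqref{eq:halfII} and \eqref{eq:starII}. It remains to see when $D=1$, that is, when $\vc m\cdot\vc a_\mu=0$ for the value of $\mu$ chosen in Step 2.

For $r=\frac12$ this means $t=-2$, so $\lambda=5d$ by \eqref{eq:t}. Together with $d\lambda=1$, this gives $(d,\lambda)=(1/\sqrt5,\sqrt5)$. Conversely, that pair has $D=1$.

For $r=1$ it means $t=-1$, or equivalently $t^2=1$ by \eqref{eq:t}. The vector $(0,t,-1)$ is orthogonal to $\vc m$ and $\vc a_{\mt U}$, so it is an eigenvector of $\mt U$. The lower $2\times2$ block of $\mt U$ has diagonal entries $a,c$ in some order and off-diagonal entries $\pm b$. Hence $(a-c)t=\pm b(1-t^2)$, and $t^2=1$ if and only if $a=c$.
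\end{proof}

The result for type I twins is now a consequence of Theorem \ref{thm:II}.

\begin{theorem}\label{thm:I}
Let $\mt U,\mt V\in\M$ generate a type I twin satisfying the cofactor conditions. The twin is a half-star twin if and only if either \eqref{eq:half1} holds, or
\begin{equation}\label{eq:halfI}
d\ne1,\quad 4(2d^2\lambda^2-\lambda^2-d^2)=(d-\lambda)^2(1-d^2),\quad (d,\lambda)\neq\bigl(\sqrt5,\tfrac1{\sqrt5}\bigr).
\end{equation}
It is a star twin if and only if
\begin{equation}\label{eq:starI}
d\ne1,\qquad 2d^2\lambda^2-\lambda^2-d^2=(d-\lambda)^2(1-d^2),\qquad a\ne c .
\end{equation}
\end{theorem}

\begin{proof}
Taking inverse transposes in \eqref{eq:I}, we get
\[
\mt R_{\mt U}\mt U^{-1}=\mt 1-D^{-1}\vc n_{\mt U}\otimes\vc a,\qquad
\mt R_{\mt V}\mt V^{-1}=\mt 1-D^{-1}\vc n_{\mt V}\otimes\vc a .
\]
Inversion preserves \eqref{eq:P}, \eqref{eq:N} and $\lambda_2=1$. So $\mt U^{-1},\mt V^{-1}$ satisfy (H), with normal $\vc a/|\vc a|$ and shape strains $-D^{-1}|\vc a|\vc n_{\mt U}$ and $-D^{-1}|\vc a|\vc n_{\mt V}$. They belong to the set of variants of $\mt U_1^{-1}$, whose parameters are $(c,-b,a)/(ac-b^2)$ and $1/d$. Rotations are admissible for this pair exactly when they are admissible for the given type I twin.

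We can thus apply Theorem \ref{thm:II} with every eigenvalue replaced by its reciprocal. The condition $a\neq c$ is unchanged, and so is \eqref{eq:half1}, as its form \eqref{eq:sym} shows. The equations in \eqref{eq:halfII} and \eqref{eq:starII} become, after multiplication by $-d^4\lambda^2$, those in \eqref{eq:halfI} and \eqref{eq:starI}.
\end{proof}

\begin{remark}\label{rem:example}
Theorems \ref{thm:II} and \ref{thm:I} differ from \cite[Thms.~6.1 and 6.2]{DP} only by the pairs excluded in \eqref{eq:halfII} and \eqref{eq:halfI}. Both pairs occur. Let $\vc u=(1,2,0)/\sqrt5$, $\vc v=(2,-1,0)/\sqrt5$, and
\[
\mt U=\mt U_1=\sqrt5\,\vc u\otimes\vc u+\vc v\otimes\vc v+\tfrac1{\sqrt5}\,\vc e_3\otimes\vc e_3,\qquad \hat{\vc e}=\tfrac1{\sqrt2}(1,0,1).
\]
Then $a,b,c,d>0$, $\mt V=\mt P\mt U\mt P\in\M$, $\lambda_2=1$, and \eqref{eq:N} holds. One finds $|\mt U\hat{\vc e}|=1$ and $|\mt U^2\hat{\vc e}|^2=|\mt U^{-1}\hat{\vc e}|^2=\frac{73}{25}$. Thus $\vc m_{II}=2(\hat{\vc e}-\mt U^2\hat{\vc e})$ is orthogonal to $\vc v$, while $\cof(\mt U^2-\mt 1)$ is a multiple of $\vc v\otimes\vc v$. Furthermore,
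\[
\tr\mt U^2-\det\mt U^2-2=\tfrac{80}{25}>\tfrac{48}{25}=\tfrac14|\vc b_{II}|^2|\vc m_{II}|^2 .
\]
So the type II twin satisfies the cofactor conditions. The equation in \eqref{eq:halfII} holds, both sides being $\frac{64}{25}$. However $D=1$, so (T3) fails for all rotations satisfying (T2), and the twin is not a half-star twin.

The type I twin generated by $\mt U^{-1},\mt V^{-1}$ has $\vc b_I=2(\mt U\hat{\vc e}-\mt U^{-1}\hat{\vc e})\perp\vc v$ and $\frac14|\vc b_I|^2=\frac{48}{25}$. It therefore satisfies the cofactor conditions too, and realises the pair excluded in \eqref{eq:halfI}.
\end{remark}

\end{document}
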